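# Monoidal structures on derived categories of projective varieties

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A fusion category is a rigid monoidal structure, with simple unit, on the category of coherent sheaves on a finite set. Over $\mathbb C$ its Davydov–Yetter cohomology vanishes in positive degrees, so a fusion ring has only finitely many categorifications. This is Ocneanu rigidity ([ENO]).

In this paper we replace the finite set by a smooth complex projective variety $X$ and ask for all monoidal structures on the dg-category $D(X)=D^b(\operatorname{coh}X)$. We do not assume that the product is commutative, that the unit is $\mathcal O_X$, or that any t-structure is respected.

**0.1.** Pimenov and Toledo [PT] construct a deformation complex for monoidal dg-categories and use it to study the space of monoidal structures near given points. They treat the tensor product of sheaves and the tensor product of representations of the Kronecker quiver, and find that these lie in different orbits of $\operatorname{Aut}D(\mathbb P^1)$. This leaves the global question of what the orbits are.

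That question is poorly understood even for symmetric structures (see [Ito]). Every Fourier–Mukai partner of $X$ gives a symmetric structure, from which the partner can be recovered ([Bal]), and there are countably many partners ([AT]). If $K_X$ or $-K_X$ is ample, then $X$ is its only partner ([BO]). The closest earlier result to ours is Toledo's [Tol], which compares a symmetric structure with the usual one when $\pm K_X$ is big, under hypotheses on its unit and its Balmer spectrum. In the other direction, Zhang and Zhou [ZZ] give four structures on $D(\mathbb P^1)$, and Ito and Nolan [IN] attach a structure on $D(\mathbb P^n)$ to every algebra of dimension $n+1$.

**0.2.** Suppose that $X$ is the variety of arrows of a smooth groupoid $G$, with nerve $X_\bullet$ and composition $\mu\colon X_2\to X$. A 2-cocycle $\mathcal L$ of the cosimplicial group $\operatorname{Pic}X_\bullet$ defines a *twisted convolution*
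$$a\odot b=\mu_*(\mathcal L\otimes p_1^*a\otimes p_2^*b).$$
The groupoid with only identity arrows gives the tensor product. Our main result says that in the Bondal–Orlov range there are no other rigid structures.

**Theorem A.** *Let $K_X$ or $-K_X$ be ample.*

*a) Equivalence classes of rigid monoidal structures on $D(X)$ correspond bijectively to isomorphism classes of pairs $(G,\ell)$, where $G$ is a groupoid structure on $X$ and $\ell\in H^2(\operatorname{Pic}X_\bullet)$.*

*b) There are finitely many such classes.*

*c) A rigid structure which admits a braiding is equivalent to the tensor product. If $X$ has Picard number one, every rigid structure is equivalent to the tensor product.*

Part b) is a form of Ocneanu rigidity in positive dimension, in which the fusion rules do not have to be fixed.

**0.3.** The examples on $\mathbb P^n$ show that rigidity cannot be dropped from Theorem A. For irregular varieties it is often automatic.

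**Theorem B.** *If $K_X$ is ample and the Albanese map of $X$ is finite, then every monoidal structure on $D(X)$ is rigid. Hence there are finitely many, and Theorem A describes them all. In particular, the derived category of a curve of genus at least two has exactly one monoidal structure up to equivalence.*

**Theorem C.** *Every monoidal structure on the derived category of an abelian variety $X$ is rigid. There are an abelian variety $P$, a Brauer class $\beta$ on $P$ and an equivalence $D(X)\simeq D(P,\beta)$ under which the kernel of the product becomes an invertible twisted sheaf on the graph of the addition of $P$.*

*For an elliptic curve $E$, equivalence classes of monoidal structures on $D(E)$ correspond bijectively to $\operatorname{End}(E)/\mathbb Z$. So there are infinitely many if $E$ has complex multiplication, and exactly one otherwise.*

**0.4.** The proofs start from the fact that the endomorphism algebra of the unit is a retract of Hochschild cohomology. When this can be localized at the points of $X$, it forces the unit to be a line bundle on a smooth subvariety, and the product to be a convolution near that subvariety. Properness then extends the convolution to all of $X$ (Theorem 1.3.4). The last step follows the classical arguments for group chunks and for complete varieties with a unital multiplication ([Mum, §4]). The localization comes from the Serre functor in Theorem A and from $\operatorname{Pic}^0X$ in Theorem B.

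We work with dg-enhancements throughout. We make no claim about products defined only on the triangulated category, or about varieties outside these three classes, such as K3 surfaces.

## 1. Twisted convolution on a projective variety

We work over $\mathbb C$. Varieties are connected, points are closed and functors are derived. The variety $X$ is smooth and projective of dimension $n$, and $\mathcal O_x$ is the skyscraper sheaf at $x$.

A *monoidal structure* $(\odot,U)$ is a unital $E_1$-algebra structure on $D(X)$, with unit $U$, in the $\infty$-category of dg-categories up to Morita equivalence. It extends to the unbounded category $D_{qc}(X)$, preserving colimits in each variable. It is *rigid* if every object of $D(X)$ has a left and a right dual. Two structures are *equivalent* if an autoequivalence of $D(X)$ carries one to the other.

By [Toe], the space of exact $r$-linear functors $D(X)^r\to D(X)$ is the space of objects of $D(X^{r+1})$. Let $\mathcal K\in D(X^3)$ be the kernel of $\odot$ and $q\colon X^3\to X^2$ the projection to the first two factors. Then $\mathcal O_x\odot\mathcal O_{x'}$ is the fibre of $\mathcal K$ over $(x,x')$.

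We will use the following standard facts.

**Lemma 1.0.1.** *a) Suppose that a complex of vector bundles on a regular scheme lies in degrees $[-c,0]$ and has support of codimension at least $c$. Then it is a sheaf, which is zero or Cohen–Macaulay of codimension $c$.*

*b) Let $T,Z$ be smooth varieties with $Z$ projective, and let $E\in D(T\times Z)$ have support finite over $T$. If the direct image of $E$ on $T$ is a line bundle on a closed subscheme $W$, then $E$ is a line bundle on the graph of a morphism $W\to Z$.*

*c) For any $E\in D(T\times Z)$, the points of $T$ over which the fibre of $E$ has the form $\mathcal O_z$ form an open set. Over this set $E$ is a line bundle on the graph of a morphism to $Z$. The same holds for twisted complexes.*

*Proof:* Part a) is the acyclicity lemma. In b), $E$ is a sheaf because finite direct image is exact and conservative. The structure sheaf of its scheme-theoretic support is an $\mathcal O_T$-subalgebra of the endomorphisms of a line bundle on $W$, so it equals $\mathcal O_W$.

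In c), near such a point $E$ is a sheaf, flat and with support finite over $T$. Its direct image is a line bundle, so b) applies. A twist becomes trivial on the support étale locally on $T$. ∎

### 1.1. Construction of the product.

**1.1.1.** A *groupoid structure* on $X$ consists of a smooth closed subvariety $Y\subset X$, smooth retractions $s,t\colon X\to Y$, and a composition $\mu(x,x')=xx'$ defined for $s(x)=t(x')$. These are required to form a groupoid in varieties whose identity arrows are the points of $Y$.

Any retraction $X\to Y$ has connected fibres. Indeed, the finite part $Y'\to Y$ of its Stein factorization has a section and $Y'$ is integral, so $Y'=Y$. It follows that the variety $X_r$ of $r$ composable arrows is smooth, projective and connected. The map $\mu$ is smooth, since $(x,x')\mapsto(xx',x')$ identifies it with a base change of $s$.

Let $\delta=\sum(-1)^id_i^*$ be the differential of $\operatorname{Pic}X_\bullet$. For $\mathcal L\in\operatorname{Pic}X_2$ the condition $\delta\mathcal L=0$ reads
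$$\mathcal L_{x,x'}\otimes\mathcal L_{xx',x''}\simeq\mathcal L_{x',x''}\otimes\mathcal L_{x,x'x''}\quad\text{on }X_3.\tag{1}$$
Untwisted convolution categories are well known ([BFN], [GR]). We need the twisted version, together with its uniqueness.

**Proposition 1.1.2.** *The bifunctor $\mu_*(\mathcal L\otimes p_1^*a\otimes p_2^*b)$ underlies a monoidal structure if and only if $\delta\mathcal L=0$. This structure is unique and rigid.*

*Proof:* The kernel of any bracketed $r$-fold product is a line bundle on $X_r$, embedded in $X^{r+1}$ as the graph of composition. It has no negative self-extensions and its automorphism group is $\mathbb C^\times$. So its component in the space $M_r$ of $r$-linear functors is a $K(\mathbb C^\times,1)$.

A non-unital $E_1$-structure is built inductively, for $r\ge3$, by extending a given map to $M_r$ from the boundary of the $(r-2)$-dimensional associahedron to its interior ([Lur, §4.1]). For $r=3$ this is the choice of an associator, that is, of an isomorphism (1). For $r=4$ it is the pentagon identity. For $r\geq5$ the space of choices is contractible.

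The defect of the pentagon is a scalar. Multiplying the associator by $\lambda$ multiplies this scalar by $\lambda^3/\lambda^2=\lambda$. So exactly one associator satisfies the pentagon identity.

Put $\mathcal M=\mathcal L|_Y$. Restricting (1) to triples $(t(x),t(x),x)$ and $(x,s(x),s(x))$ gives
$$\mathcal L_{t(x),x}\simeq t^*\mathcal M,\qquad \mathcal L_{x,s(x)}\simeq s^*\mathcal M.\tag{2}$$
Hence the sheaf $\mathcal M^{-1}$ on $Y$ is a unit up to isomorphism. Such a structure extends uniquely to a unital one ([Lur, §5.4.3]).

For rigidity it suffices that the right adjoint $m^R$ of the product $m$ be a functor of bimodules ([GR, Ch. 1, §9.1]). This means that the Beck–Chevalley map $(1\otimes m)(m^R\otimes1)\to m^Rm$ and its mirror image are invertible. The functor $m$ is the composite of restriction to $X_2\subset X^2$, a twist, and $\mu_*$. Up to twists, the Beck–Chevalley map is accordingly a composite of four maps:

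- base change for the transversal intersection $X_3=(X_2\times X)\cap(X\times X_2)$;
- functoriality of direct images;
- commutation of $\mu^!$ with restriction;
- base change for the Cartesian square of smooth proper maps $X_3\simeq X_2\times_{\mu,X,\mu}X_2$.

Each of these is invertible. ∎

### 1.2. Monoidal structures with a local unit.

**1.2.1.** Now let $(\odot,U)$ be any monoidal structure on $D(X)$, and let $Y=\operatorname{supp}U$ with its reduced structure. Write $D_x\subset D_{qc}(X)$ for the category of complexes supported at $x$; it is generated by $\mathcal O_x$. For $y\in Y$ let $e_y=\Gamma_yU\in D_y$ be the local cohomology of $U$, with its canonical map $\varepsilon\colon e_y\to U$. It is non-zero.

We say that *the unit is local* if for every $x\in X$ the maps
$$\bigoplus_{y\in Y}e_y\odot\mathcal O_x\to\mathcal O_x,\qquad\bigoplus_{y\in Y}\mathcal O_x\odot e_y\to\mathcal O_x$$
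are isomorphisms. We assume this until the end of Section 1.

Since $\mathcal O_x$ is indecomposable, there is exactly one point $t(x)\in Y$ with $e_{t(x)}\odot\mathcal O_x\ne0$. On $D_x$ the map $\varepsilon$ identifies $e_{t(x)}\odot-$ with the identity, and the other functors $e_y\odot-$ vanish. Multiplication on the right defines $s(x)\in Y$ in the same way. By associativity,
$$\mathcal O_x\odot\mathcal O_{x'}=0\quad\text{unless}\quad s(x)=t(x').\tag{3}$$

Let $y\in Y$. Then $e_{t(y)}\odot e_y\simeq e_y$ is non-zero. The functor $-\odot e_y$ is either zero or the identity on $D_{t(y)}$, so this object is also $e_{t(y)}$. Comparing supports gives $t(y)=y$, and similarly $s(y)=y$.

**Proposition 1.2.2.** *The subscheme $Y$ is smooth and connected, and $U$ is a shift of a line bundle on $Y$.*

*Proof:* **a)** Fix $y\in Y$. Put $A=\widehat{\mathcal O}_{X,y}$ and $\widehat U=U\otimes A$. By the equivalence between torsion and complete complexes,
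$$R:=\operatorname{Ext}^*(e_y,e_y)=\operatorname{Ext}_A^*(\widehat U,\widehat U).$$
The identity functor of $D_y$ has kernel $\Gamma_{(y,y)}\mathcal O_\Delta$. The same equivalence and the Hochschild–Kostant–Rosenberg theorem give
$$HH^*(D_y)\simeq A\otimes\Lambda^*T_yX.$$

Since $e_y\odot-$ is the identity of $D_y$, the rule $f\mapsto f\odot-$ is a homomorphism of graded algebras $\sigma\colon R\to HH^*(D_y)$. Evaluation at $e_y$ is a homomorphism back to $R$. Their composite is conjugation by the automorphism $(\varepsilon\odot1)(1\odot\varepsilon)^{-1}$ of $e_y$. After correcting $\sigma$ by this conjugation, $R$ is a retract of $HH^*(D_y)$.

**b)** It follows that $R^j=0$ for $j<0$, and that the natural map $A\to R^0$ is a surjection with a ring section $\sigma$. Write $R^0=A/I$. Choose $z_1,\dots,z_d$ in the maximal ideal of $R^0$ lifting a basis of its cotangent space. The elements $\sigma(z_i)$ are independent in the cotangent space of $A$. So the composite $\mathbb C[[z_1,\dots,z_d]]\twoheadrightarrow R^0\xrightarrow{\sigma}A$ is injective, and $R^0$ is regular.

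The support of $\widehat U$ is $V(I)$, and the completion of $\mathcal O_{Y,y}$ is reduced. Hence $R^0=\widehat{\mathcal O}_{Y,y}$, and $Y$ is smooth at $y$, of codimension $c=n-d$. Moreover, $\sigma$ embeds each $R^j$ in a free $A$-module, so $R^j$ is torsion-free over $R^0$.

**c)** Let $\eta$ be the generic point of $V(I)$. The complex $\widehat U_\eta$ has cohomology of finite length. If it had cohomology in two degrees, a non-zero map from the top cohomology to the bottom one would give a non-zero self-extension of negative degree. So $\widehat U_\eta$ is a shift of a module. Its endomorphism ring is the residue field $\kappa(\eta)$, so this module is $\kappa(\eta)$.

Therefore $R^j_\eta=0$ for $j>c$. As $R^j$ is torsion-free, $R^j=0$ for $j>c$.

**d)** By Nakayama's lemma, the largest $j$ with $R^j\ne0$ is the length of the minimal free complex representing $\widehat U$. By Lemma 1.0.1a), $\widehat U$ is a shift of a Cohen–Macaulay module of codimension $c$. This module is killed by $I$, so it is free over the regular ring $A/I$. It has rank one by c).

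Finally, $f\mapsto f\odot-$ embeds $\operatorname{End}(U)$ in $HH^0(X)=\mathbb C$. So $U$ is indecomposable and $Y$ is connected. ∎

Transporting the structure along a shift, we assume from now on that $U$ is a sheaf. Put $d=\dim Y$, $c=n-d$ and $\Lambda=\bigoplus_j\Lambda^j(\mathbb C^d)[j]$.

**Lemma 1.2.3.** *For $y\in Y$, the object $\mathcal O_y\odot\mathcal O_x$ has the same cohomology sheaves as $\mathcal O_x\otimes\Lambda$ if $y=t(x)$, and is zero otherwise. The same holds for $\mathcal O_x\odot\mathcal O_y$ with $s$ in place of $t$. The maps $s,t\colon X\to Y$ are morphisms with connected fibres.*

*Proof:* The vanishing is (3). Let $y=t(x)$. By Proposition 1.2.2, $\mathcal O_y$ is the Koszul complex of $e_y$ on functions $z_1,\dots,z_d$ which restrict to local coordinates of $Y$ at $y$. Apply $-\odot\mathcal O_x$ to the stupid filtration of this Koszul complex. We find that the cohomology of $\mathcal O_y\odot\mathcal O_x$ is that of the Koszul complex of $\mathcal O_x$ on the endomorphisms $z_i\odot1$. These vanish, because the algebra homomorphism $R^0\to\operatorname{End}(\mathcal O_x)=\mathbb C$ kills the maximal ideal.

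The graph of $t$ is therefore the closed set $q(\operatorname{supp}\mathcal K)\cap(Y\times X)$. Its projection to $X$ is proper and bijective, so it is an isomorphism by Zariski's main theorem. Thus $t$ is a morphism, and its fibres are connected by 1.1.1. The argument for $s$ is symmetric. ∎

### 1.3. Reconstruction of the groupoid.

**1.3.1.** Let $X^\circ$ be the set of points $x\in X$ with the following two properties.

1. The morphism $s$ is smooth at $x$.
2. For every $x'\in X$, the complex $\mathcal O_x\odot\mathcal O_{x'}$ has finite support, has cohomology only in degrees $[-d,0]$, and has $H^0$ of length at most one.

The condition in 2 is open in the pair $(x,x')$. This follows from semicontinuity of the fibre dimension of $\operatorname{supp}\mathcal K$ and of the cohomology of the fibres of $q_*\mathcal K$. Since $X$ is proper, $X^\circ$ is open. It contains $Y$, by Lemma 1.2.3 and because a retraction is smooth along its image. Put
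$$W=\{(x,x')\in X^\circ\times X\mid s(x)=t(x')\}.$$

The projection $p_2\colon W\to X$ is a base change of $s|_{X^\circ}$, so it is smooth. Its general fibre is a non-empty open subset of a general fibre of $s$, which is smooth and connected. Hence $W$ is smooth and irreducible, of codimension $d$ in $X^\circ\times X$.

**Lemma 1.3.2.** *Over $X^\circ\times X$, the kernel $\mathcal K$ is a line bundle on the graph of a morphism $\mu\colon W\to X$. Writing $xx'=\mu(x,x')$, we have*
$$\mathcal O_x\odot\mathcal O_{x'}\simeq\mathcal O_{xx'}\otimes\Lambda\quad\text{for }(x,x')\in W.\tag{4}$$

*Proof:* Let $Q$ be the restriction of $q_*\mathcal K$ to $X^\circ\times X$. By (3) it is supported on $W$. By property 2 it is locally a free complex in degrees $[-d,0]$, of rank at most one in degree zero. By Lemma 1.0.1a), $Q$ is a Cohen–Macaulay sheaf of codimension $d$, locally of the form $\mathcal O/J$. It is non-zero by Lemma 1.2.3, so its support is all of $W$.

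Fix $x'$ and put $y=t(x')$. The subvariety $Y\times\{x'\}$ meets $W$ only at $(y,x')$. The isomorphism $U\odot\mathcal O_{x'}\simeq\mathcal O_{x'}$ shows that the restriction of $Q$ to this subvariety has length one. The subvariety is locally cut out by $2n-d=\dim W$ equations, so $\mathcal O/J$ is regular at $(y,x')$. Since $W$ is irreducible and $Q$ has no embedded components, $\mathcal O/J$ is reduced everywhere. So $Q$ is a line bundle on $W$, and Lemma 1.0.1b) gives $\mu$.

Let $j$ be the inclusion of $W$ in $X^\circ\times X$. Then $\mathcal O_x\odot\mathcal O_{x'}\simeq\mu_*j^*\mathcal O_{(x,x')}$. The Koszul resolution of $\mathcal O_W$ gives $j_*j^*\mathcal O_{(x,x')}\simeq\mathcal O_{(x,x')}\otimes\Lambda$. As $X$ is smooth, $\mu$ factors through $j$ on the formal neighbourhood of $(x,x')$. This proves (4). ∎

Multiplying (4) by the objects $e_y$ gives $s(xx')=s(x')$ and $t(xx')=t(x)$. Lemma 1.2.3 gives $t(x')\,x'=x'$ for all $x'\in X$, and $x\,s(x)=x$ for $x\in X^\circ$. For $y\in Y$ put $F_y=s^{-1}(y)$ and $F_y^\circ=F_y\cap X^\circ$. The latter is smooth of pure dimension $c$.

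**Lemma 1.3.3.** *a) If $x,x'\in X^\circ$ are composable, then $xx'\in X^\circ$, and $(xx')w=x(x'w)$ whenever $s(x')=t(w)$.*

*b) For every $x$ in some neighbourhood of $y$ in $F^\circ_y$ there is $u\in X^\circ$ with $ux=y$.*

*Proof:* **a)** The morphism $s\mu=sp_2$ is smooth at $(x,x')$, so the differential of $s$ at $xx'$ is surjective. For any $w\in X$, formula (4) gives
$$(\mathcal O_{xx'}\odot\mathcal O_w)\otimes\Lambda\simeq\mathcal O_x\odot(\mathcal O_{x'}\odot\mathcal O_w).$$
The right side is either zero or $\mathcal O_{x(x'w)}\otimes\Lambda\otimes\Lambda$. Comparing supports and lengths of cohomology gives property 2 for $xx'$, and associativity.

**b)** The map $(u,x)\mapsto(ux,x)$ from $p_2^{-1}(F_y^\circ)\subset W$ to $F_y^\circ\times F_y^\circ$ is a morphism of smooth schemes over $F_y^\circ$. On the fibre over $x=y$ it is the identity of $F_y^\circ$. So it is étale at $(y,y)$, and its image contains $(y,x)$ for all $x$ near $y$. ∎

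**Theorem 1.3.4.** *Let $\odot$ be a monoidal structure on $D(X)$ with local unit. Assume that*

$(*)$ *for every $x'\in X$, the point $t(x')$ is isolated in the set $\{x\mid x'\in\operatorname{supp}(\mathcal O_x\odot\mathcal O_{x'})\}$.*

*Then, up to a shift, $\odot$ is a twisted convolution for a groupoid structure on $X$.*

*Proof:* We first show that $X^\circ=X$. If $c=0$ then $X=Y$, so assume $c>0$. Fix $y_0\in Y$, and let $\overline F$ be the closure of $F^\circ_{y_0}$ in $F_{y_0}$. Take $x'\in\overline F$ and put $y=t(x')$. Let $V$ be the connected component of $F_y^\circ$ containing $y$; it is irreducible of dimension $c$.

The map $p_2\colon W\to X$ is open, so $p_2^{-1}(\overline F)$ is the closure of $p_2^{-1}(F_{y_0}^\circ)$. By Lemma 1.3.3a), $\mu$ sends $p_2^{-1}(F_{y_0}^\circ)$ into $F_{y_0}^\circ$. Hence $x\mapsto xx'$ maps $V$ into $\overline F$.

By $(*)$, one fibre of this map has an isolated point, so its image has dimension $c$. The set $\overline F\setminus F_{y_0}^\circ$ has smaller dimension. So $xx'\in X^\circ$ for general $x\in V$. By Lemma 1.3.3b) we may also assume that $ux=y$ for some $u\in X^\circ$. Then $x'=u(xx')$ lies in $X^\circ$.

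Thus $F^\circ_{y_0}$ is non-empty, open and closed in the connected scheme $F_{y_0}$. This proves $X^\circ=X$.

Now $s$ is smooth and $(s,t,\mu)$ is a category in varieties. For each $x'$, right multiplication $F_{t(x')}\to F_{s(x')}$ is a morphism between irreducible projective varieties of dimension $c$. By $(*)$ it is surjective. So every arrow has a left inverse, and hence every arrow is invertible.

The inversion $\iota$ has closed graph, so it is a morphism, as in Lemma 1.2.3. It is an involution, so $t=s\iota$ is smooth. We have obtained a groupoid structure. Lemma 1.3.2 and Proposition 1.1.2 finish the proof. ∎

## 2. Special cases and examples

### 2.1. Ample canonical or anticanonical bundle.

In this section $K_X$ or $-K_X$ is ample. By [BO], every exact autoequivalence of $D(X)$ has the form $f_*(M\otimes-)[j]$, with $f\in\operatorname{Aut}X$ and $M\in\operatorname{Pic}X$. In particular it sends skyscrapers to shifted skyscrapers. Let $\mathcal T\subset D(X)$ be the subcategory of complexes with finite support.

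**Lemma 2.1.1.** *For a rigid monoidal structure, $\mathcal T$ is closed under products and duals.*

*Proof:* Each of the two dualities, composed with $\mathcal Hom(-,\mathcal O_X)$, is an autoequivalence. So both dualities preserve $\mathcal T$.

Let $b^*$ be the dual for which $-\odot b^*$ is right adjoint to $-\odot b$. Let $S=\omega_X\otimes-[n]$ be the Serre functor. Naturally in $e\in D(X)$ we have
$$\operatorname{Hom}(e,S(a\odot b))=\operatorname{Hom}(a,e\odot b^*)^\vee=\operatorname{Hom}(e\odot b^*,Sa)=\operatorname{Hom}(e,Sa\odot b^{**}).$$
Thus $S(a\odot b)\simeq Sa\odot b^{**}$.

Put $E=\mathcal O_x\odot\mathcal O_{x'}$. Both $S$ and the double dual are autoequivalences. So for every $k\in\mathbb Z$, the complex $E\otimes\omega_X^k$ is a shift of some product $\mathcal O_u\odot\mathcal O_{u'}$. Its hypercohomology is then, up to shift, a fibre of the perfect complex $q_*\mathcal K$. In particular its total dimension is bounded independently of $k$.

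When $\omega_X^k$ is sufficiently ample, this dimension equals $\sum_jh^0(\mathcal H^j(E)\otimes\omega_X^k)$. The Hilbert polynomials of the sheaves $\mathcal H^j(E)$ are therefore constant, and $E\in\mathcal T$. Skyscrapers generate $\mathcal T$, so the lemma follows. ∎

**2.1.2. Proof of Theorem A a).** Let $\odot$ be rigid and put $e=\bigoplus_ye_y$. The map $e\to U$ induces an isomorphism on $\operatorname{Hom}(b,-)$ for all $b\in\mathcal T$. Let ${}^*\mathcal O_x$ be the dual for which $-\odot{}^*\mathcal O_x$ is left adjoint to $-\odot\mathcal O_x$. For $b\in\mathcal T$, Lemma 2.1.1 gives
$$\operatorname{Hom}(b,e\odot\mathcal O_x)=\operatorname{Hom}(b\odot{}^*\mathcal O_x,e)\xrightarrow{\ \sim\ }\operatorname{Hom}(b\odot{}^*\mathcal O_x,U)=\operatorname{Hom}(b,\mathcal O_x).$$
By the same lemma, $e\odot\mathcal O_x$ lies in the localizing subcategory generated by $\mathcal T$. So $e\odot\mathcal O_x\to\mathcal O_x$ is an isomorphism. The argument on the other side is symmetric, so the unit is local.

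By adjunction, $x'\in\operatorname{supp}(\mathcal O_x\odot\mathcal O_{x'})$ if and only if $x\in\operatorname{supp}(\mathcal O_{x'}\odot\mathcal O_{x'}^*)$. The latter set is finite, so $(*)$ holds. By Theorem 1.3.4, $\odot$ is equivalent to a twisted convolution.

Conversely, by Proposition 1.1.2 every pair $(G,\mathcal L)$ with $\delta\mathcal L=0$ gives a rigid structure, and this structure is determined by its kernel. The kernel in turn determines $(G,\mathcal L)$. Transport along $f_*(M\otimes-)[j]$ changes $\mathcal L$ by $\pm\delta M$, moves the pair by $f$, and shifts the kernel by $-j$. An equivalence between two twisted convolutions must therefore have $j=0$, and the classification follows. ∎

**2.1.3.** Fix a groupoid structure on $X$. The fibre $F_y=s^{-1}(y)$ has ample canonical or anticanonical bundle, so its automorphism group is affine. The isotropy group at $y$ is projective and acts freely on $F_y$, so it is finite. It is reduced, as we are in characteristic zero. The non-empty fibres of $(s,t)\colon X\to Y\times Y$ are torsors under isotropy groups. Hence *$(s,t)$ is finite and unramified*.

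The next lemma is modelled on the averaging proof of Ocneanu rigidity in [ENO]. The degree of a fibre plays the role of the global dimension.

**Lemma 2.1.4.** *The group $H^2(\operatorname{Pic}X_\bullet)$ is finite.*

*Proof:* Let $\Theta$ be an ample divisor on $Y$, and put $N=(t^*\Theta|_{F_y})^c$, where $c=\dim F_y$. By 2.1.3, $N>0$. On $X_r$ let $\theta$ be the pullback of $\Theta$ along the target of the first arrow. The map $d_0\colon X_{r+1}\to X_r$ which forgets the first arrow is a base change of $s$. Using Chow groups, define
$$h\colon\operatorname{Pic}X_{r+1}\to\operatorname{Pic}X_r,\qquad h(L)=d_{0*}\bigl(c_1(L)\cdot\theta^c\bigr).$$

The projection formula gives $hd_0^*=N$. For $i\ge0$ we have $d_{i+1}^*\theta=\theta$, and the square $d_0d_{i+1}=d_id_0$ is Cartesian because we have a groupoid. So $hd_{i+1}^*=d_i^*h$. Summing, we get $h\delta+\delta h=N$ on $\operatorname{Pic}X_2$.

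Thus $H^2$ is a quotient of $Z/NZ$, where $Z$ is the group of 2-cocycles. As a closed subgroup of the Picard scheme, $Z$ is an extension of a finitely generated group by an abelian variety. So $Z/NZ$ is finite. ∎

**Lemma 2.1.5.** *Let $(Y,s,t,\mu)$ and $(Y',s',t',\mu')$ be groupoid structures on $X$. If $s$ and $s'$ have the same fibres, and so do $t$ and $t'$, then the two structures are isomorphic.*

*Proof:* The subvariety $Y'$ meets each fibre of $s$ and each fibre of $t$ in one point. So $s$ and $t$ restrict to isomorphisms $Y'\to Y$. Let $\tau\colon Y\to Y'$ be the inverse of the first. Then $x\mapsto\mu(\tau(t(x)),x)$ is an automorphism of $X$. It preserves the fibres of $s$, permutes those of $t$, and carries $Y$ to $Y'$.

We may therefore assume that $Y=Y'$, and then $s=s'$ and $t=t'$. The maps $\mu,\mu'\colon X_2\to X$ agree on identity arrows, and they agree after composition with the unramified map $(s,t)$. Since $X_2$ is connected, $\mu=\mu'$. ∎

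**2.1.6. Proof of Theorem A b).** By the last two lemmas, it suffices to show that $X$ has finitely many smooth surjections $X\to Y$ with connected fibres onto smooth projective varieties, up to isomorphism of the target.

If $-K_X$ is ample, such a map is determined by the face of the cone of curves which it contracts. This cone is polyhedral by Mori's cone theorem.

If $K_X$ is ample, we use two published results. First, the target of a smooth surjection from a smooth projective variety of general type is of general type ([PS], [Par, Corollary 1.6]). Second, a fixed variety has only finitely many dominant rational maps to varieties of general type, up to birational equivalence ([HM, Corollary 1.4]). Two birationally equivalent smooth fibrations of $X$ have the same general fibres. Since both are flat, each contracts every fibre of the other, so they have the same fibres. ∎

**2.1.7. Proof of Theorem A c).** Suppose that $s=t$. Its fibres are connected, and finite by 2.1.3, so $Y=X$. Then $\delta\colon\operatorname{Pic}X_1\to\operatorname{Pic}X_2$ is the identity of $\operatorname{Pic}X$, and the structure is equivalent to the tensor product.

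If there is a braiding, then $\mathcal O_{s(x)}\odot\mathcal O_x\simeq\mathcal O_x\odot\mathcal O_{s(x)}\ne0$, so $s=t$ by (3). If $Y\neq X$, then $n/2\le\dim Y<n$ by 2.1.3. The pullback of an ample divisor on $Y$ is then nef, numerically non-zero and not ample. This is impossible in Picard number one. ∎

**Example 2.1.8.** Let $Y\to B$ be a smooth morphism of smooth projective varieties with connected fibres. Then $X=Y\times_BY$ is a groupoid, and its convolution is composition of $D(B)$-linear endofunctors of $D(Y)$. Another example is $X=(Z\times Z)/\Gamma$, where a finite group $\Gamma$ acts freely on a smooth projective variety $Z$.

If $X$ is a surface with $\pm K_X$ ample and $Y\ne X$, then by 2.1.3 it is a finite étale cover of the square of a curve. So every del Pezzo surface other than $\mathbb P^1\times\mathbb P^1$ has exactly one rigid structure.

The surface $\mathbb P^1\times\mathbb P^1$ has exactly two. By Lemma 2.1.5, its only non-trivial groupoid is the groupoid of pairs of points of $\mathbb P^1$. For this groupoid, the choice of a point contracts the complex $\operatorname{Pic}X_\bullet$.

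### 2.2. Finite Albanese map.

We prove Theorem B. Let $\operatorname{alb}\colon X\to A$ be the Albanese map, $\widehat A=\operatorname{Pic}^0X$, and $\mathcal P$ the pullback of the Poincaré bundle to $\widehat A\times X$. Let $(\odot,U)$ be any monoidal structure. We check the hypotheses of Theorem 1.3.4. Rigidity then follows from Proposition 1.1.2, and the remaining assertions follow from Theorem A.

**Lemma 2.2.1.** *For all $\alpha\in\widehat A$ and $x\in X$ we have $(\alpha\otimes U)\odot\mathcal O_x\simeq\mathcal O_x$.*

*Proof:* The kernels of the functors $(\alpha\otimes U)\odot-$ are the fibres of a perfect complex $\Phi$ on $\widehat A\times X\times X$, obtained from $\mathcal P\otimes U$ and $\mathcal K$. Its fibre at $0$ is $\mathcal O_\Delta$. Let $\Sigma$ be the set of $\alpha$ for which the assertion holds for all $x$.

By Lemma 1.0.1c) and the properness of $X$, there are an open set $V\ni0$ and a morphism $g\colon V\times X\to X$ with $(\alpha\otimes U)\odot\mathcal O_x\simeq\mathcal O_{g(\alpha,x)}$. We have $g(0,-)=\operatorname{id}$. Since $H^0(X,T_X)=0$, the identity is an isolated point of the scheme of endomorphisms of $X$. So $V\subset\Sigma$.

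If $\alpha\in\Sigma$, then by the same lemma $(\alpha\otimes U)\odot-$ is tensoring by a line bundle $L$. Applying it to $U$ gives $L\otimes U\simeq\alpha\otimes U$. Hence
$$(\alpha\otimes U)\odot(\alpha'\otimes U)\simeq L\otimes\alpha'\otimes U\simeq\alpha\otimes\alpha'\otimes U.$$
By associativity, $\Sigma$ is closed under the group law. It contains a non-empty open set, so $\Sigma=\widehat A$. ∎

**Lemma 2.2.2.** *The unit is local.*

*Proof:* By Lemmas 2.2.1 and 1.0.1c), $\Phi$ is a line bundle $\mathcal N$ on $\widehat A\times\Delta=\widehat A\times X$. Applying this family of functors to $U$ gives $\mathcal N\otimes U\simeq\mathcal P\otimes U$. Restricting to $\widehat A\times\{y\}$ for a point $y\in\operatorname{supp}U$, we get $\mathcal N_y\simeq\mathcal P_y$. As $X$ is connected, $\mathcal N_x$ is algebraically trivial for every $x\in X$.

Fix $x$. Let $\mathcal K_x\in D(X\times X)$ be the kernel of $-\odot\mathcal O_x$, and put $E=p_1^*U\otimes\mathcal K_x$. Then
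$$(M\otimes U)\odot\mathcal O_x=p_{2*}(p_1^*M\otimes E)\quad\text{for }M\in D_{qc}(X).\tag{5}$$

The Fourier–Mukai transform of $(\operatorname{alb}\times1)_*E$ in the variable $A$ is $\Phi|_{\widehat A\times\{x\}\times X}=\mathcal N_x\boxtimes\mathcal O_x$. Since $\mathcal N_x$ is algebraically trivial, this is also the transform of a skyscraper on $A\times X$. The transform is an equivalence ([Muk]) and $\operatorname{alb}$ is finite. Hence $E\simeq\mathcal O_{(y,x)}$ for a single point $y$, which lies in $\operatorname{supp}U$.

Now take $M=\Gamma_{y'}\mathcal O_X$ in (5). We find that $e_{y'}\odot\mathcal O_x=0$ for $y'\neq y$, and that $e_y\odot\mathcal O_x\to\mathcal O_x$ is an isomorphism. The same argument applies to the opposite product. ∎

**Lemma 2.2.3.** *Condition $(*)$ holds.*

*Proof:* By Lemma 2.2.2, the constructions of 1.3.1 and Lemma 1.3.2 are available. Fix $y\in Y$, and let $V$ be the component of $F_y^\circ$ containing $y$. Consider
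$$\varphi\colon V\times t^{-1}(y)_{\rm red}\to A,\qquad\varphi(x,x')=\operatorname{alb}(xx')-\operatorname{alb}(x').$$
We have $\varphi(y,-)=0$. By the rigidity lemma ([Mum, §4]), $\varphi(x,-)$ is constant on each irreducible component of $t^{-1}(y)$. This fibre is connected, so $\varphi(x,-)$ is constant. Evaluating at $x'=y$ gives
$$\operatorname{alb}(xx')=\operatorname{alb}(x')+\operatorname{alb}(x)-\operatorname{alb}(y).$$
So $xx'=x'$ forces $\operatorname{alb}(x)=\operatorname{alb}(y)$, which has finitely many solutions $x\in V$. By (3) and (4), this is condition $(*)$. ∎

This completes the proof of Theorem B.

### 2.3. Abelian variety.

We prove Theorem C. Let $X$ be an abelian variety of dimension $n$, with any monoidal structure $(\odot,U)$.

**2.3.1. The unit.** The map $f\mapsto f\odot-$ and evaluation at $U$ make $R=\operatorname{Ext}^*(U,U)$ a retract of the exterior algebra $HH^*(X)=\Lambda^*HH^1(X)$. So $R$ is generated in degree one and embeds in an exterior algebra. Hence $R=\Lambda^*R^1$. By Serre duality its top degree is $n$, so $\dim R^1=n$.

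De Jong and Olsson [JO, Theorem 1.1] show that an object with $\operatorname{Ext}^{<0}=0$, $\operatorname{Ext}^0=\mathbb C$ and $\dim\operatorname{Ext}^1\le n$ is a shift of a simple semi-homogeneous sheaf. Lane [Lan] shows that the moduli space $P$ of deformations of such a sheaf is a torsor under an abelian variety, and that the twisted universal sheaf gives an equivalence $D(P,\beta)\simeq D(X)$.

We transport $\odot$ to $D(P,\beta)$. After a shift and a choice of origin in $P$, we have $U=\mathcal O_0$.

**2.3.2. The product.** Let $\Sigma$ be the set of $p\in P$ such that $\mathcal O_p\odot\mathcal O_{p'}\simeq\mathcal O_{p+p'}$ for all $p'$. By associativity, $\Sigma$ is closed under addition.

By Lemma 1.0.1c), there are an open set $V\ni0$ and a morphism $g\colon V\times P\to P$ with $\mathcal O_p\odot\mathcal O_{p'}\simeq\mathcal O_{g(p,p')}$. Since $g(0,p')=p'$ and $g(p,0)=p$, the rigidity lemma gives $g(p,p')=p+p'$. So $V\subset\Sigma$, and therefore $\Sigma=P$. By Lemma 1.0.1c) again, the kernel of $\odot$ is an invertible twisted sheaf on the graph of addition.

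In particular every $\mathcal O_p$ is invertible. Let $[a,-]$ be the right adjoint of $a\odot-$, which exists because the category is smooth and proper. For fixed $b$, the cone of the canonical map $[a,U]\odot b\to[a,b]$ is an exact dg-functor of $a$. It vanishes on all skyscrapers, so its kernel has zero fibres and the functor is zero. Hence $[a,U]$ is a dual of $a$. The other dual is obtained symmetrically, so the structure is rigid.

**2.3.3. The twists.** Suppose that $\beta=0$. Then $\odot$ is a twisted convolution for the group $P$. By (2), a cocycle $\mathcal L$ on $P\times P$ is trivial on both axes. So it is the pullback of the Poincaré bundle along $1\times\phi$, for a unique homomorphism $\phi\colon P\to\widehat P$.

Conversely, every such pullback is biadditive and so satisfies (1). (This way of twisting a group law is known; for compact tori see [Gan].) The coboundary of $M\in\operatorname{Pic}P$ corresponds, up to sign, to the homomorphism $\phi_M$ defined by its Néron–Severi class. Therefore
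$$H^2(\operatorname{Pic}P_\bullet)=\operatorname{Hom}(P,\widehat P)/\operatorname{NS}(P).$$

**2.3.4. Elliptic curves.** Let $X=E$ be an elliptic curve. Then $\beta=0$ by Tsen's theorem, and $P\simeq E$ because derived equivalent curves are isomorphic ([Huy, Ch. 5]). Identifying $\widehat E$ with $E$, the group in 2.3.3 becomes $\operatorname{End}(E)/\mathbb Z$.

An equivalence between two of these structures fixes $\mathcal O_0$. By the description of $\operatorname{Aut}D(E)$ ([Huy, Ch. 9]), it has the form $u_*(M\otimes-)$, where $u$ is an automorphism of $E$ fixing the origin. The twist by $M$ changes $\mathcal L$ by a coboundary. Pullback by $u$ sends $\phi$ to $\bar u\phi u$, which equals $\phi$ because $\operatorname{End}(E)$ is commutative and $\bar uu=1$.

So the equivalence classes are exactly the elements of $\operatorname{End}(E)/\mathbb Z$. The zero class is the Pontryagin product, which is equivalent to the tensor product by [Muk]. The group $\operatorname{End}(E)/\mathbb Z$ is infinite cyclic if $E$ has complex multiplication, and zero otherwise. This completes the proof of Theorem C. ∎
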